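\documentclass{amsart}
\usepackage{amssymb,amsmath,mathrsfs}

\def\O{{\mathscr O}}
\def\D{{\mathscr D}}
\def\cB{{\mathcal B}}
\def\cC{{\mathcal C}}
\def\cH{{\mathcal H}}
\def\cP{{\mathcal P}}
\def\cQ{{\mathcal Q}}
\def\cHom{\mathcal{H}om}
\def\cEnd{\mathcal{E}nd}
\def\Hom{\operatorname{Hom}}
\def\Ext{\operatorname{Ext}}
\def\Pic{\operatorname{Pic}}
\def\Sym{\operatorname{Sym}}
\def\Bun{\operatorname{Bun}}
\def\Coh{\operatorname{Coh}}
\def\Quot{\operatorname{Quot}}
\def\rk{\operatorname{rk}}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ques}[thm]{Question}
\newtheorem{sit}[thm]{Situation}
\theoremstyle{remark}
\newtheorem{notn}[thm]{Notation}

\begin{document}
\title{Irreducibility of {F}robenius Strata}
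\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We study the irreducible components of the locus of stable bundles on a general curve in characteristic $p$ whose Frobenius pullback is unstable. In rank $2$ and every odd characteristic, we show that each positive-dimensional Frobenius stratum is irreducible. In rank $3$, for $p>3$ and genus at least $3$, we show that the locus has exactly two components. In higher rank and large characteristic, we show that the bundles destabilized by a line sub-bundle form one component, and that those destabilized by a line quotient form another. The main tool is a bound for the dimension of the space of square-zero Higgs fields on the Frobenius pushforward of a line bundle, which we obtain by degenerating to a nodal curve.
\end{abstract}
\maketitle

\section{Introduction}

Let $C$ be a smooth projective curve of genus $g\geq 2$ over an algebraically closed field $k$ of characteristic $p>0$, and let $F:C\to C'$ be the relative Frobenius morphism. Write $M(r,\Lambda)$ for the moduli space of stable bundles on $C'$ of rank $r$ and determinant $\Lambda$. The Harder--Narasimhan type of $F^*E$ divides this space into {\bf Frobenius strata}, and this paper is concerned with the following question.

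\begin{ques}\label{ques} Are the positive-dimensional Frobenius strata irreducible? What are the irreducible components of the closed subset $J(r)\subset M(r,\O_{C'})$ on which $F^*E$ fails to be semistable?
\end{ques}

For a general curve, we answer the first part in rank $2$ and the second in ranks $2$ and $3$. In every higher rank we treat the two loci of largest expected dimension.

In rank $2$, for $\delta>0$, let $S_\delta\subset M(2,\Lambda)$ be the stratum on which $F^*E$ has a line sub-bundle $N$ with $\deg N-\deg(F^*E/N)=\delta$. In rank $r\geq 3$, for $d>0$, let $Z_d\subset J(r)$ be the closed subset on which $F^*E$ has a quotient line bundle of degree at most $-d$. Its image $Z_d^\vee$ under $E\mapsto E^\vee$ is the locus on which $F^*E$ has a line sub-bundle of degree at least $d$. We prove the following.

\begin{thm}\label{main} Let $C$ be a general curve of genus $g\geq 2$ in characteristic $p$.
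\begin{itemize}
\item[$r=2$:] Suppose $p>2$, and let $0<\delta<2g-2$ with $\delta\equiv\deg\Lambda \pmod 2$. Then $S_\delta$ is irreducible. It is smooth of dimension $2g-2-\delta$, and its closure is $\bigcup_{\delta'\geq\delta}S_{\delta'}$. In particular, $J(2)$ is irreducible for $g\geq 3$.
\item[$r=3$:] Suppose $p>3$ and $g\geq 3$. Then $J(3)$ has exactly two irreducible components, namely $Z_1$ and $Z_1^\vee$.
\item[$r\geq 4$:] Suppose $p>(r-1)(r+2)(g-1)$ and $g\geq 3$. Then $Z_1$ and $Z_1^\vee$ are two distinct irreducible components of $J(r)$.
\end{itemize}
In the last two cases, $Z_d$ is irreducible of dimension $r(r-1)(g-1)-rd$ whenever $0<d<g-1$. In the first case, the closure of $S_\delta$ is connected for every smooth curve $C$, general or not.
\end{thm}

Here ``general'' refers to a dense open subset of the moduli space of curves which depends only on $g$ and $p$. For $r\geq 4$ we do not determine all components of $J(r)$: the argument does not apply to bundles whose pullback is destabilized only by sub-bundles of rank between $2$ and $r-2$.

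In characteristic $2$, Joshi, Ramanan, Xia and Yu \cite[\S 4.6]{jrxy} proved the irreducibility of the positive-dimensional strata in rank $2$; see Li and Zhang \cite{lz} for recent work on their geometry. Li \cite{li} poses the general problem of the irreducibility and connectedness of Frobenius strata, and treats rank $3$ in characteristic $3$ and genus $2$. In these cases the rank equals $p$, so the bundles can be studied as elementary modifications of the rank $p$ bundles $F_*L$, with $L$ a line bundle. This description is not available when $r<p$.

For arbitrary odd $p$, most attention has gone to the deepest stratum, which is finite. In rank $2$ it was studied by Mochizuki \cite{mo}, who proved that it is reduced for a general curve, and its length was computed in genus $2$ also by Lange and Pauly \cite{lp}, and in every genus by Wakabayashi \cite{wa}. The closest earlier work to ours is that of Joshi and Pauly \cite{jp1}, \cite{jp2}. For $p>r(r-1)(r-2)(g-1)$ they describe the Frobenius-destabilized bundles by means of Quot schemes of Frobenius pushforwards, and in rank $2$ they compute, for a general curve, the dimension of those components which meet the deepest stratum. We use their point of view throughout. Popa and Roth \cite[Thm. 6.4]{pr} show that the Quot schemes of any bundle on a curve become irreducible once their dimension is sufficiently large. The ones we need lie at the other extreme, since for large $p$ they parametrize sub-bundles of maximal degree.

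Our strategy is to show that these Quot schemes are normal and connected. A singular point gives rise to a map $\theta:F_*L\to F_*L\otimes\omega_{C'}$ of square zero and rank at most $r$. The main step, Theorem \ref{petri}, is that on a general curve such maps form a cone of dimension at most $(r-1)(r-2)(g-1)$. As in Mochizuki's treatment of the deepest stratum, we specialize to a totally degenerate curve. However, we never take the limit of a bundle $E$: we only specialize a finite jet of $\theta$, which lies in a fixed vector space.

Section \ref{s-quot} introduces the Quot schemes and computes their dimension. In Section \ref{s-nodes} we prove the bound on square-zero Higgs fields, and in Section \ref{s-sing} we deduce normality. Section \ref{s-conn} supplies the connectedness statement that we need, and in Section \ref{s-moduli} we return to the moduli space and complete the proof of Theorem \ref{main}.

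\section{From {F}robenius Strata to {Q}uot Schemes}\label{s-quot}

We first fix notation and recall some standard facts. The {\bf type} of a coherent sheaf on a curve of genus $g$ is its rank and degree, and we write
$$\chi(A,B)=\dim\Hom(A,B)-\dim\Ext^1(A,B).$$
This depends only on the types. For positive ranks it is equal to $\rk A\,\rk B\,(\mu(B)-\mu(A)-(g-1))$, where $\mu$ denotes slope. The stack $\Coh_t$ of coherent sheaves of type $t$ is smooth and irreducible of dimension $-\chi(t,t)$. The stack of exact sequences $0\to A\to B\to G\to 0$ with given types is smooth over the stack of pairs $(A,G)$, with irreducible fibers of dimension $-\chi(G,A)$. For both statements see \cite[App. A]{ho}. We write $\Bun_t\subset\Coh_t$ for the open substack of vector bundles.

For a vector bundle $V$, let $\Quot_{r,e}(V)$ be the projective scheme of subsheaves $E\subset V$ of rank $r$ and degree $e$. Each of its components has dimension at least $\chi(E,V/E)$, and it is a local complete intersection if equality always holds. It is smooth at $E$ if $\Ext^1(E,V/E)=0$, and the same criterion gives smoothness of a relative Quot scheme over its base. See \cite[\S 2.2]{hl}.

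\begin{sit}\label{sit} $C$ is a smooth projective curve of genus $g\geq 2$ over an algebraically closed field of characteristic $p>2$. We are given a line bundle $L$ on $C$ and an integer $r$ with $0<r<p$. We set $V=F_*L$ and $Q_{r,e}(L)=\Quot_{r,e}(V)$, and we write $\omega$ and $\omega'$ for the canonical bundles of $C$ and $C'$.
\end{sit}

These schemes are relevant to Question \ref{ques} because of the adjunction $\Hom(F^*E,L)=\Hom(E,V)$. The bundle $V$ has rank $p$ and degree $\deg L+(p-1)(g-1)$, so the expected dimension of $Q_{r,e}(L)$ is
\begin{equation}\label{kappa}
\kappa=r\deg L-pe+r(r-1)(g-1).
\end{equation}

Let $\D$ be the sheaf of differential operators $L\to L$ of order less than $r$, considered as a left $\O_C$-module. If we trivialize $L$ and choose a non-vanishing derivation $\partial$ locally, then $\D$ has basis $1,\partial,\dots,\partial^{r-1}$. It is thus filtered with quotients $\omega^{-m}$ for $0\leq m<r$. Its sections are $\O_{C'}$-linear, so applying them to sections of $L$ defines a map of vector bundles
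\begin{equation}\label{ev}
F^*V\to\cHom(\D,L).
\end{equation}

\begin{lem}\label{wronski} If $E\subset V$ has rank at most $r$, then \eqref{ev} is injective on $F^*E$.
\end{lem}

\begin{proof} The field of constants of $\partial$ is the function field of $C'$, and elements of a differential field which are linearly independent over the constants have non-zero Wronskian.
\end{proof}

This determines the dimension of our Quot schemes, by the argument which is familiar for linear series on the projective line from \cite{eh}.

\begin{prop}\label{dim} The scheme $Q_{r,e}(L)$ is empty if $\kappa<0$. If it is non-empty, it is a local complete intersection of pure dimension $\kappa$, and the subsheaves which are not saturated form a subset of codimension at least $p-r$.
\end{prop}

\begin{proof} The $r$th exterior power of \eqref{ev} is a map $F^*\bigwedge^rV\to L^r\otimes\omega^{r(r-1)/2}$. By Lemma \ref{wronski} it is non-zero on $F^*\det E$ for every $E\subset V$ of rank $r$. For $E$ of degree $e$, this restriction vanishes on a divisor of degree $\kappa$. Hence $\kappa\geq0$, and we have a morphism $Q_{r,e}(L)\to\Sym^\kappa C$.

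We claim that each fiber contains only finitely many saturated subsheaves. The divisor determines $F^*\det E$, so it leaves finitely many possibilities for $A=\det E$. Fix one. The maps $A\to\bigwedge^rV$ which are decomposable at the generic point form a closed cone, and the linear map
$$\Hom(A,\textstyle\bigwedge^rV)\to\Hom(F^*A,L^r\otimes\omega^{r(r-1)/2})$$
vanishes at no non-zero point of this cone. It therefore induces a finite morphism on the projectivized cone. A saturated subsheaf is determined by the line $\det E\subset\bigwedge^rV$, so the claim follows.

The saturated locus thus has dimension at most $\kappa$. If $E$ has colength $j$ in its saturation, then the saturation moves in a family of dimension at most $\kappa-pj$, and its subsheaves of colength $j$ form a family of dimension $rj$. These $E$ therefore depend on at most $\kappa-(p-r)j$ parameters. Together with the lower bound recalled above, this proves the proposition.
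\end{proof}

\section{Square-Zero {H}iggs Fields and Nodes}\label{s-nodes}

We remain in Situation \ref{sit}. By Serre duality, the obstruction space $\Ext^1(E,V/E)$ is dual to $\Hom(V/E,E\otimes\omega')$. This leads us to the following cone, which does not involve $E$.

\begin{defn} Let $\Theta_r(L)\subset\Hom(V,V\otimes\omega')$ be the closed cone of maps $\theta$ which have generic rank at most $r$ and satisfy $(\theta\otimes1)\circ\theta=0$.
\end{defn}

The purpose of this section is to prove:

\begin{thm}\label{petri} There is a dense open subset of the moduli space of curves of genus $g$ over $k$ such that, for every $C$ in it, every $L$, and every $r$ with $0<r<p$,
$$\dim\Theta_r(L)\leq(r-1)(r-2)(g-1).$$
In particular, $\Theta_2(L)=\{0\}$.
\end{thm}

After this section, {\bf general} will always mean lying in this open subset.

Let $\mathbf{c}:F_*\omega\to\omega'$ be the Cartier operator, whose kernel consists of the locally exact forms. Duality for the finite morphism $F$ says that the pairing $(y,\eta)\mapsto\mathbf{c}(y\eta)$ gives an isomorphism
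\begin{equation}\label{dual}
V^\vee\otimes\omega'\cong F_*(L^{-1}\otimes\omega).
\end{equation}
By the projection formula, $\Hom(V,V\otimes\omega')=H^0(C,F^*V\otimes L^{-1}\otimes\omega)$. Applying \eqref{ev}, we obtain a linear map
$$\sigma:\Hom(V,V\otimes\omega')\to\Hom(\D,\omega).$$
To write it explicitly, let $y_1,\dots,y_\rho$ be a basis for the image of $\theta$ at the generic point of $C'$. There are rational sections $\eta_i$ of $L^{-1}\otimes\omega$ with $\theta(y)=\sum_iy_i\,\mathbf{c}(y\eta_i)$, and then $\sigma(\theta)$ sends an operator $P$ to $\sum_iP(y_i)\eta_i$.

\begin{lem}\label{symbol} If $\theta\in\Theta_r(L)$ is non-zero, then $\sigma(\theta)\neq0$. Moreover, for any choice of the basis $y_i$, each of the rational forms $y_i\eta_i$ is exact.
\end{lem}

\begin{proof} The first statement follows from Lemma \ref{wronski}. For the second, $\theta$ kills its own image, so $\sum_jy_j\,\mathbf{c}(y_i\eta_j)=0$ for each $i$. Hence $\mathbf{c}(y_i\eta_j)=0$ for all $i,j$.
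\end{proof}

We will use this exactness to force $\sigma(\theta)$ to vanish at the nodes of a degenerate curve.

\begin{sit}\label{degen} Let $R\cong k[[t]]$, with fraction field $K$. Let $\cC$ be a semistable curve over $R$ with smooth generic fiber $C$ of genus $g$. We assume that the special fiber $C_0$ is a union of smooth rational curves, of which $2g-2$ contain three nodes and the rest contain two. We also assume that $L$ is given as a line bundle on all of $\cC$.
\end{sit}

In this situation we write $\omega$ for the relative dualizing sheaf. Sections of $\omega^{-1}$ act as derivations of $\O_\cC$, by means of the map $\Omega^1_{\cC/R}\to\omega$. On an open set where $L$ is trivialized and $\omega^{-1}$ has a generator $\partial$, consider the free $\O_\cC$-module on $1,\partial,\dots,\partial^{r-1}$. By the Leibniz rule, it is independent of both choices as a lattice in the operators on the generic fiber. In this way $\D$ extends to a vector bundle on $\cC$, and $W=\cHom(\D,\omega)$ is a vector bundle on $\cC$, filtered with quotients $\omega,\omega^2,\dots,\omega^r$. These constructions, and the hypotheses of Situation \ref{degen}, are compatible with finite extension of $K$.

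\begin{prop}\label{node} In Situation \ref{degen}, suppose that $\theta\in\Theta_r(L)$ is defined over $K$, and that $\sigma(\theta)$ lies in $H^0(\cC,W)$. Then $\sigma(\theta)$ vanishes at every node of $C_0$.
\end{prop}

\begin{proof} Let $x$ be a node, and $\Gamma$ a component of $C_0$ through $x$. Choose a function $z$ near $x$ which restricts to a uniformizer on $\Gamma$. Trivialize $L$ near $x$, and choose a generator $\alpha$ of $\omega$ whose restriction to $\Gamma$ has residue $1$ at $x$. The dual derivation $\partial$ restricts on $\Gamma$ to $z\,d/dz$ times a function with value $1$ at $x$.

Let $v$ be the valuation of $K(C)$ defined by $\Gamma$, and denote reduction to its residue field $k(\Gamma)$ by a bar. As $C_0$ is reduced, the fields $K\subset K(C')\subset K(C)$ have the same value group. The residue field of $K(C')$ contains $k(\Gamma)^p$ and is killed by $\partial$, so it equals $k(\Gamma)^p$. Therefore $1,z,\dots,z^{p-1}$ is a basis of $K(C)$ over $K(C')$, and
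\begin{equation}\label{orth}
v\Bigl(\sum_{m=0}^{p-1}b_mz^m\Bigr)=\min_mv(b_m)\qquad\text{for }b_m\in K(C').
\end{equation}

The generic image of $\theta$ is a $K(C')$-subspace of $K(C)$, of some dimension $\rho\leq r$. By \eqref{orth}, its $v$-integral elements reduce to a $k(\Gamma)^p$-subspace of $k(\Gamma)$ of dimension $\rho$. The elements of the latter which are regular at $x$ form a direct summand of the free $\O_{\Gamma,x}^p$-module $\O_{\Gamma,x}$, so their image in $k[z]/(z^p)$ also has dimension $\rho$. We can therefore choose a $v$-integral basis $y_1,\dots,y_\rho$ of the image of $\theta$ such that the orders $a_i$ of the $\bar y_i$ at $x$ are distinct modulo $p$. By induction on $m$, the function $\partial^m\bar y_i/\bar y_i$ is regular at $x$, with value $a_i^m$.

Write $y_i\eta_i=f_i\alpha$. The coordinates of $\sigma(\theta)$ are then the functions
\begin{equation}\label{coords}
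u_m=\sum_{i=1}^\rho\frac{\partial^my_i}{y_i}\,f_i,\qquad 0\leq m<r,
\end{equation}
and by hypothesis they are regular at $x$. The coefficient matrix of the first $\rho$ equations is $v$-integral. Its reduction is regular at $x$, and its value there is an invertible Vandermonde matrix. It follows that the $f_i$ are $v$-integral, and that the $\bar f_i$ are regular at $x$.

By Lemma \ref{symbol} we have $f_i=\partial b$ for some $b\in K(C)$, which we may take of the form $\sum_{m=1}^{p-1}b_mz^m$. Then $\partial b=(\partial z/z)\sum_mmb_mz^m$, and $\partial z/z$ is a $v$-unit, so \eqref{orth} gives $v(b)=v(f_i)\geq0$. Thus $\bar f_i\bar\alpha=d\bar b$ is exact on $\Gamma$, and its residue $\bar f_i(x)$ is zero. Now \eqref{coords} shows that every $u_m$ vanishes at $x$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{petri}] Since $F_*(L\otimes F^*A)=V\otimes A$, we need only consider $0\leq\deg L<p$. As $C$ and $L$ vary, the projectivizations of the cones $\Theta_r(L)$ form a family which is proper over the relative Picard scheme in these degrees, and hence over the moduli space of curves. By semicontinuity of fiber dimension, the asserted bounds define an open subset of the moduli space. It is enough to show that it has a point over some extension of $k$.

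Take the generic fiber of a smoothing over $k[[t]]$ of a stable curve with $3g-3$ nodes, and let $L$ be any line bundle on the geometric generic fiber. After a finite extension of the base, we may assume that $L$ is defined over $K$, and that the components of the special fiber of the minimal regular model are smooth. The bundle $L$ extends to this model, so we are in Situation \ref{degen}.

On a component with three nodes, the sections of $\omega^j$ which vanish at the nodes form a space of dimension $\max(j-2,0)$. On a component with two nodes there are none. The sections of $W|_{C_0}$ vanishing at all nodes therefore form a space of dimension at most
$$(2g-2)\sum_{j=2}^r(j-2)=(r-1)(r-2)(g-1).$$
Let $H=H^0(\cC,W)$. This is a free $R$-module, and $H\otimes k$ injects into $H^0(C_0,W|_{C_0})$. We can thus choose a direct summand $H_1\subset H$, of corank at most $(r-1)(r-2)(g-1)$, such that no non-zero element of $H_1\otimes k$ vanishes at all nodes.

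Suppose that a non-zero $\theta\in\Theta_r(L)(\bar K)$ satisfies $\sigma(\theta)\in H_1\otimes\bar K$. By Lemma \ref{symbol} we have $\sigma(\theta)\neq0$. After extending $K$ and rescaling $\theta$, we may assume that $\sigma(\theta)$ lies in $H_1$ and has non-zero reduction. This contradicts Proposition \ref{node}. Hence the cone $\Theta_r(L)$ meets a linear subspace of codimension at most $(r-1)(r-2)(g-1)$ only at the origin, and the bound follows.
\end{proof}

\section{The Singular Locus of the {Q}uot Scheme}\label{s-sing}

A Higgs field of rank $r$ is an obstruction for at most one saturated subsheaf of rank $r$. A Higgs field of smaller rank may be an obstruction for many, and we need two dimension counts to control this. They will be used again in Section \ref{s-moduli}.

\begin{notn}\label{notn} Suppose that $\deg L=-d<0$. For $0\leq n<p$ we set
$$\kappa_n=n(n-1)(g-1)-nd,$$
which is the expected dimension of $Q_{n,0}(L)$. We denote by $\cH_n$ the stack of pairs $(E,f)$, where $E$ is a semistable bundle of rank $n$ and degree $0$ on $C'$, and $f\in\Hom(E,V)$.
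\end{notn}

\begin{lem}\label{counts} With this notation, we have:
\begin{itemize}
\item[(i)] The locus in $\cH_n$ where $f$ has rank $\rho$ has dimension at most $\kappa_\rho+n(n-\rho)(g-1)$. In particular, $\dim\cH_n\leq n^2(g-1)$.
\item[(ii)] Let $0<\rho<r$, and let $S\subset Q_{\rho,0}(L)$ be constructible. The semistable $E\in Q_{r,0}(L)$ which contain a member of $S$ form a subset of dimension at most $\dim S+r(r-\rho)(g-1)$.
\end{itemize}
\end{lem}

\begin{proof} For (i), the image $I$ of $f$ has some degree $j\geq0$, and by Proposition \ref{dim} it depends on at most $\kappa_\rho-pj$ parameters. The kernel $N$ contributes $(n-\rho)^2(g-1)$, and the extension contributes $-\chi(I,N)=\rho(n-\rho)(g-1)+nj$. Since $n<p$, the sum is at most $\kappa_\rho+n(n-\rho)(g-1)$. This is at most $n^2(g-1)$, because $\kappa_\rho\leq n\rho(g-1)$.

For (ii), if $I\in S$ is contained in $E$, then $G=E/I$ is a semistable bundle of degree $0$. The subsheaf $E$ is specified by $I$, by $G$, by an extension of $G$ by $I$, and by a map from this extension to $V$ which restricts to the inclusion of $I$. If such maps exist, they form a torsor under $\Hom(G,V)$. Stratifying by the dimension of $\Hom(G,V)$, we see that $G$ and the map together contribute at most $\dim\cH_{r-\rho}\leq(r-\rho)^2(g-1)$ parameters. The extension contributes $\rho(r-\rho)(g-1)$, and the bound follows.
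\end{proof}

\begin{sit}\label{range} In Situation \ref{sit}, assume that $C$ is general, that $r\geq2$, and that the number $\kappa$ of \eqref{kappa} satisfies
$$\kappa>(r-1)(r-2)(g-1).$$
If $r\geq4$, assume in addition that $e=0$, that $\deg L<0$, and that $p>(r-1)(r+2)(g-1)$.
\end{sit}

\begin{thm}\label{normal} In Situation \ref{range}, the scheme $Q_{r,e}(L)$ is normal. If $r=2$, then $\Ext^1(E,V/E)=0$ at each of its points.
\end{thm}

\begin{proof} Suppose that $\Ext^1(E,V/E)\neq0$. A non-zero map $V/E\to E\otimes\omega'$ gives a non-zero element $\theta$ of $\Theta_r(L)$. Its rank $\rho$ is at least $3$ by Theorem \ref{petri}, and this settles the case $r=2$.

Let $r\geq3$. By Proposition \ref{dim} and Serre's criterion, it suffices to show that such $E$ form a subset of codimension at least $2$. Our hypotheses imply $p-r\geq2$, so we need only consider saturated $E$. We will show that these depend on at most $(r-1)(r-2)(g-1)-1\leq\kappa-2$ parameters.

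Let $I\subset V$ be the sub-bundle of rank $\rho$ such that $\theta$ maps into $I\otimes\omega'$. Then $I\subset E$. Since $I$ depends only on the line spanned by $\theta$, Theorem \ref{petri} shows that it moves in a family of dimension at most $(\rho-1)(\rho-2)(g-1)-1$. If $\rho=r$, then $E=I$ and we are done.

There remains the case $3\leq\rho<r$. Here $r\geq4$, so $e=0$ and $\deg L=-d<0$, and the hypothesis on $\kappa$ gives $d<2(g-1)$. By Proposition \ref{dim}, a subsheaf of $V$ of rank $n\leq r$ and degree $j$ satisfies $pj\leq\kappa_n<p$, so that $j\leq0$. Hence $E$ is semistable and $\deg I\leq0$. On the other hand, $\theta:V\to I\otimes\omega'$ is generically surjective, so by \eqref{dual} its transpose embeds $I^\vee$ in $F_*(L^{-1}\otimes\omega)$. Proposition \ref{dim}, applied to $L^{-1}\otimes\omega$, gives
$$-p\deg I\leq\rho(d+2g-2)+\rho(\rho-1)(g-1)<\rho(\rho+3)(g-1)<p.$$
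Therefore $\deg I=0$. By Lemma \ref{counts} (ii), the number of parameters for $E$ is at most
$$\bigl((\rho-1)(\rho-2)+r(r-\rho)\bigr)(g-1)-1.$$
This suffices, since for $\rho\geq3$ we have
\[(r-1)(r-2)-(\rho-1)(\rho-2)=(r-\rho)(r+\rho-3)\geq r(r-\rho).\qedhere\]
\end{proof}

\section{On Connectedness}\label{s-conn}

To pass from normality to irreducibility, we need to know that $Q_{r,e}(L)$ is connected. Because we wish to fix determinants, we need the same for certain \'etale covers of it. We obtain this by deforming $V$, so Frobenius plays no role here, and throughout this section $X$ is any smooth projective curve of genus $g\geq2$ over $k$. For subsheaves of rank $1$ one could appeal to the theorem of Fulton and Lazarsfeld \cite{fl}; in higher rank we argue directly.

The codimension $1$ part of the first lemma is Hirschowitz's theorem that the tensor product of general bundles is non-special. The proof is a variant of the dimension count used for that theorem by Russo and Teixidor i Bigas \cite{rt}; see also \cite[App. A]{ho}.

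\begin{lem}\label{hirsch} Let $t,t'$ be types of positive rank with $\chi=\chi(t,t')\geq0$. The locus of $(E,G)\in\Bun_t\times\Bun_{t'}$ with $\Ext^1(E,G)\neq0$ has codimension at least $\min(2,\chi+1)$.
\end{lem}

\begin{proof} Put $B=E\otimes\omega_X$. The condition is that $\Hom(G,B)\neq0$, and we have $\chi(G,B)=-\chi$. Let $Z$ be a component of the locus, of codimension $c\leq1$. We must show that $c\geq\chi+1$.

There is a family of non-zero maps $G\to B$ which dominates $Z$, has dimension at least $\dim Z+1$, and has kernel $N$, image $I$ and cokernel $D$ of constant types. Such a map amounts to a pair of exact sequences
$$0\to N\to G\to I\to0,\qquad0\to I\to B\to D\to0.$$
Therefore
$$\dim Z+1\leq-\chi(N,N)-\chi(I,I)-\chi(D,D)-\chi(I,N)-\chi(D,I).$$
Substituting $\dim Z=-\chi(G,G)-\chi(B,B)-c$ and using the bilinearity of $\chi$, we obtain
$$c\geq1+\chi+\chi(N,D).$$

It remains to see that $\chi(N,D)\geq0$. This is clear if $N=0$ or if $D$ is torsion, so assume that all ranks are positive. The bundles $G$ which occur in a sequence of the first kind have codimension at least $-\chi(N,I)$, and the bundles $B$ which occur in one of the second kind have codimension at least $-\chi(I,D)$. Since $c\leq1$, one of the numbers $\chi(N,I)$, $\chi(I,D)$ is non-negative, and the other is at least $-1$. Hence
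\[\frac{\chi(N,D)}{\rk N\,\rk D}=\frac{\chi(N,I)}{\rk N\,\rk I}+\frac{\chi(I,D)}{\rk I\,\rk D}+g-1\geq g-2\geq0.\qedhere\]
\end{proof}

Next we need a simply connected parameter space for bundles. Call a morphism {\bf admissible} if it is smooth and its non-empty geometric fibers are irreducible. Admissible morphisms are closed under composition and base change, and if the target is irreducible then the source is irreducible or empty.

\begin{lem}\label{family} Let $n\geq2$, let $\Delta$ be a line bundle of sufficiently large degree, and let $\cB$ be the fiber over $\Delta$ of the determinant map from the stack of bundles of rank $n$ to the Picard scheme. There is an open subset $T$ of a projective space, with complement of codimension at least $2$, and an admissible morphism $T\to\cB$ whose image contains every globally generated $V\in\cB$ with $H^1(V)=0$.
\end{lem}

\begin{proof} Let $T$ parametrize a bundle $V\in\cB$ with $H^1(V)=0$, together with an embedding of $\O_X^{n-1}$ as a sub-bundle of $V$. This is open in a vector bundle over an open substack of $\cB$, so $T\to\cB$ is admissible. If $V$ is globally generated, then $n-1$ general sections give such an embedding.

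The quotient $V/\O_X^{n-1}$ is isomorphic to $\Delta$, and the extension does not split because $H^1(V)=0$. As $\Hom(\Delta,\O_X)=0$, we see that $T$ is the open subset of the projective space of lines in $\Ext^1(\Delta,\O_X^{n-1})$ on which $H^1(V)=0$. If $H^1(V)\neq0$, there is a non-zero map $V\to\omega_X$. Its restriction $\beta$ to $\O_X^{n-1}$ is non-zero, and the extension class lies in the kernel of the surjection
$$\beta_*:\Ext^1(\Delta,\O_X^{n-1})\to\Ext^1(\Delta,\omega_X).$$
The complement of $T$ thus has codimension at least $h^0(\Delta)-(n-1)g$, which is at least $2$ for $\deg\Delta$ large.
\end{proof}

It follows that $\det:\Coh_t\to\Pic(X)$ is admissible for every type $t$ of positive rank. Indeed, it is smooth because the trace map $\Ext^1(G,G)\to H^1(\O_X)$ is surjective. The vector bundles are dense in every fiber, since they are dense in $\Coh_t$ and tensoring by $\Pic^0(X)$ permutes the fibers transitively. Finally, in rank at least $2$, any two bundles in a fiber lie in the image of some $T$ after a twist, and in rank $1$ there is only one.

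\begin{prop}\label{conn} Let $V_0$ be a bundle of rank $n$ on $X$, let $0<r<n$, and suppose that $\Quot_{r,e}(V_0)$ has expected dimension $\chi>0$. Then for any connected finite \'etale cover $P\to\Pic^e(X)$, the pullback of $P$ under $\det:\Quot_{r,e}(V_0)\to\Pic^e(X)$ is non-empty and connected.
\end{prop}

\begin{proof} We are free to tensor by a line bundle of large degree. We may therefore assume that $V_0$ occurs in the family $T$ of Lemma \ref{family}, with $\Delta=\det V_0$, and that some bundle having a direct summand of type $(r,e)$ also occurs. Let $\cQ\to T$ be the relative Quot scheme, which is then non-empty.

Let $\cP$ be the stack of pairs $(E,G)$, where $E$ is a bundle of type $(r,e)$, and $G$ is a coherent sheaf of rank $s=n-r$ with $\det E\otimes\det G\cong\Delta$. Consider the morphisms
$$\cQ\to\{0\to E\to V\to G\to0\text{ with }V\in\cB\}\to\cP\to\Pic^e(X),$$
where the last is given by $\det E$. The first is a base change of $T\to\cB$, and all three are admissible by what we have recalled or proved. Hence $\cQ^\sharp=\cQ\times_{\Pic^e(X)}P$ is smooth and irreducible, of dimension $\dim T+\chi$. The morphism $\pi:\cQ^\sharp\to T$ is projective, and it is smooth wherever $\Ext^1(E,G)=0$.

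We claim that $\pi$ is smooth at the generic point of $\cQ^\sharp$, and at the generic point of every prime divisor whose image in $T$ is a divisor. Tensoring $E$ and $G$ by the same element of $\Pic^0(X)$ preserves $\Ext^1(E,G)$ and acts transitively on the values of $\det E\otimes\det G$. The codimension bounds of Lemma \ref{hirsch} therefore remain valid on $\cP$, and hence on $\cQ^\sharp$. This proves the claim where $G$ is locally free.

The sheaves $G$ with torsion of length $j$ have codimension $sj$, so the only other divisors to consider have $s=j=1$. Write $G_1$ for the quotient of $G$ by its torsion. Then $\Ext^1(E,G)=\Ext^1(E,G_1)$ and $\chi(E,G_1)=\chi-r$. If $\chi\geq r$, this group vanishes at the generic point of the divisor, again by Lemma \ref{hirsch}. If $\chi<r=n-1$, we note that every $V$ in the image of the divisor has a subsheaf of type $(r,e+1)$. The relative Quot scheme for this type is empty or has dimension $\dim T+\chi-n\leq\dim T-2$, so the image is not a divisor. This proves the claim.

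In particular $\pi$ is surjective. Let $\cQ^\sharp\to\tilde T\to T$ be its Stein factorization, so that $\tilde T$ is normal and irreducible. Above each codimension $1$ point of $\tilde T$ there is a codimension $1$ point of $\cQ^\sharp$, and $\pi$ is smooth there. We obtain a tower of three discrete valuation rings in which the total extension has ramification index $1$ and separable residue field extension. The same then holds for the lower step. Thus $\tilde T\to T$ is \'etale in codimension $1$. By purity of the branch locus \cite[Exp. X, \S 3]{sga} it is \'etale, and $T$ is simply connected. We conclude that $\tilde T=T$, so all fibers of $\pi$ are connected.
\end{proof}

We now return to Situation \ref{sit}. Given $\Lambda\in\Pic^e(C')$, set
$$Q^\sharp=\{(E,A)\in Q_{r,e}(L)\times\Pic^0(C'):\det(E\otimes A)\cong\Lambda\}.$$
This is the pullback of the cover $A\mapsto\Lambda\otimes A^{-r}$ of $\Pic^e(C')$, which is connected, and is \'etale because $r<p$. Combining Theorem \ref{normal} with Proposition \ref{conn}, we have:

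\begin{cor}\label{irred} If $\kappa>0$, then $Q_{r,e}(L)$ and $Q^\sharp$ are non-empty and connected for every curve $C$. In Situation \ref{range}, they are normal irreducible varieties of dimension $\kappa$.
\end{cor}

\section{Returning to the Moduli Space}\label{s-moduli}

The map $F^*:\Pic^0(C')\to\Pic^0(C)$ is an isogeny, so every line bundle of the same degree as $L$ has the form $L\otimes F^*A$, for finitely many $A$. We may thus work with a single $L$, and map $Q^\sharp$ to the moduli space by $(E,A)\mapsto E\otimes A$ wherever $E$ is stable. In rank $2$ little more is needed.

\begin{proof}[Proof of Theorem \ref{main}, $r=2$ case] Let $e=\deg\Lambda$, and choose $L$ of degree $(pe-\delta)/2$. Then $\kappa=2g-2-\delta>0$. For the moment $C$ is arbitrary.

A line bundle $B$ with a non-zero map to $V$ has $p\deg B\leq\deg L$, and hence $\deg B<e/2$. It follows that every point of $Q_{2,e}(L)$ is stable, and that every non-zero map to $V$ from a stable bundle of type $(2,e)$ is injective. We therefore have a morphism $Q^\sharp\to M(2,\Lambda)$ with image $\bigcup_{\delta'\geq\delta}S_{\delta'}$. A point $(E,A)$ maps to $S_\delta$ exactly when $F^*E\to L$ is surjective. Otherwise $E$ lies in $Q_{2,e}(L(-x))$ for some $x\in C$, and by Proposition \ref{dim} such $E$ depend on at most $(\kappa-2)+1$ parameters. Since $Q^\sharp$ is projective of pure dimension $\kappa$, its image is the closure of $S_\delta$. By Corollary \ref{irred}, this closure is non-empty and connected, and it is irreducible if $C$ is general.

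For smoothness, let $C$ be general, and work \'etale locally on $M(2,\Lambda)$ so as to have a universal bundle. Let $E\in S_\delta$, and change $L$ so that the Harder--Narasimhan filtration of $F^*E$ reads $0\to N\to F^*E\to L\to0$. Near $E$, the relative Quot scheme of quotients of the Frobenius pullback of the type of $L$ has fibers which are empty or a single reduced point. It is therefore a closed subscheme, supported on $S_\delta$. It is smooth of codimension $h^1(N^{-1}\otimes L)=g-1+\delta$ provided that the natural map
$$H^1(C',\cEnd^0(E))\to H^1(C,N^{-1}\otimes L)$$
is surjective, where $\cEnd^0$ denotes traceless endomorphisms. By Theorem \ref{normal}, $\Ext^1(E,E)$ surjects onto $\Ext^1(E,V)=\Ext^1(F^*E,L)$, which in turn surjects onto $\Ext^1(N,L)$. The summand $H^1(\O_{C'})$ of $\Ext^1(E,E)$ maps to zero in $\Ext^1(N,L)$, and it is complementary to the traceless part because $p$ is odd. The required surjectivity follows, and $\dim S_\delta=3g-3-(g-1+\delta)=2g-2-\delta$.

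Finally, when $\Lambda$ is trivial and $g\geq3$, the set $J(2)$ is the closure of $S_2$.
\end{proof}

In higher rank we must also identify the Harder--Narasimhan type at a general point of $Z_1$. Once irreducibility is known, a single example is enough, and it may be strictly semistable. We construct one using the Fourier--Mukai transform, in the manner of Pareschi's continuous global generation \cite{pa}.

\begin{lem}\label{example} Suppose that $g\geq3$ and $\deg L=-1$. For every $n\geq2$ there is a semistable bundle $E$ of rank $n$ and degree $0$ on $C'$, together with a surjection $F^*E\to L$ whose kernel is stable.
\end{lem}

\begin{proof} For $n=2$ this follows from the preceding proof. Given such an $E$ of rank $n$, with kernel $N$, we construct one of rank $n+1$.

We first claim that for general $A\in\Pic^0(C')$, the map
\begin{equation}\label{extmap}
\Ext^1(E,A)\to\Ext^1(N,F^*A)
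\end{equation}
given by pullback and restriction is non-zero. It is induced by the non-zero map $E^\vee\to F_*(N^\vee)$. Its Serre dual is therefore obtained from a non-zero map
$$\varphi:F_*(N\otimes\omega)\to E\otimes\omega'$$
by tensoring with $A^{-1}$ and taking global sections. Consider both sheaves on the Jacobian of $C'$, by means of an Abel--Jacobi embedding. Since $N$ is stable of degree $1$, we have $H^1(N\otimes\omega\otimes F^*A^{-1})=0$ for all $A$, so the Fourier--Mukai transform of the source is a vector bundle in degree $0$. The transform of the target lies in degrees $0$ and $1$, and its cohomology sheaf in degree $0$ is torsion-free. The transform is an equivalence of derived categories \cite[Thm. 2.2]{mu}, so $\varphi$ induces a non-zero map between the sheaves in degree $0$. This map is non-zero at the generic point, which proves the claim.

Now choose an extension $0\to A\to E_1\to E\to0$ whose class has non-zero image under \eqref{extmap}. The bundle $E_1$ is semistable, and the kernel $N_1$ of $F^*E_1\to L$ is a non-split extension of $N$ by $F^*A$. If $N_1$ were not stable, it would have a proper sub-bundle $B$ of degree at least $1$. As $B\cap F^*A$ has degree at most $0$, the image of $B$ in $N$ has degree at least $1$, so it is all of $N$. Comparing ranks, $B\to N$ is an isomorphism. This splits the extension, which is a contradiction.
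\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, $r\geq3$ cases] Let $0<d<g-1$, choose $L$ of degree $-d$, and take $e=0$ and $\Lambda=\O_{C'}$. Since $rd<2(r-1)(g-1)$, we are in Situation \ref{range}, with $\kappa=\kappa_r$.

Let $\cH^*\subset\cH_r$ be the open substack on which $f\neq0$. Locally on $\Bun_{(r,0)}$, the spaces $\Hom(E,V)$ are the kernels of a map of vector bundles of index $\chi(E,V)$. Every component of $\cH^*$ therefore has dimension at least
$$r^2(g-1)+\chi(E,V)=\kappa_r.$$
Line subsheaves of $V$ have negative degree, so $f$ never has rank $1$. For $2\leq\rho<r$ we have
\begin{equation}\label{deficit}
\kappa_r-\bigl(\kappa_\rho+r(r-\rho)(g-1)\bigr)=(r-\rho)\bigl((\rho-1)(g-1)-d\bigr)>0.
\end{equation}
By Lemma \ref{counts} (i), the locus where $f$ is injective is thus dense in $\cH^*$. This locus is the semistable part of $Q_{r,0}(L)$. A strictly semistable point of it contains a member of $Q_{\rho,0}(L)$ for some $2\leq\rho<r$, so Lemma \ref{counts} (ii) and \eqref{deficit} show that the stable points are dense as well.

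The stack $\cH^*$ is non-empty. Indeed, by the case $r=2$ there is a stable bundle $I$ of rank $2$ and degree $0$ with a surjection $F^*I\to L$, and we may take $E=I\oplus\O_{C'}^{r-2}$. At this point $F^*E\to L$ is surjective, and its kernel $N$ is a sum of line bundles of non-negative degree, so that $\Hom(N,L)=0$.

Let $\cH^\sharp$ be the \'etale cover of $\cH^*$ obtained by choosing $A\in\Pic^0(C')$ with $\det(E\otimes A)$ trivial. It has a dense open substack which is open in $Q^\sharp$, so it is irreducible by Corollary \ref{irred}. The open substack on which $E$ is stable is non-empty, and its image under $(E,f,A)\mapsto E\otimes A$ is exactly $Z_d$. Hence $Z_d$ is irreducible.

The conditions that $F^*E\to L$ be surjective and that $\Hom(N,L)=0$ are open, so by our example they hold on a dense open subset of $Q^\sharp$. A quotient satisfying them is an isolated point of the Quot scheme of $F^*E$, and each such quotient of $F^*(E\otimes A)$ arises from only finitely many $A$. The map from $Q^\sharp$ to $Z_d$ is therefore generically finite, and $\dim Z_d=\kappa_r=r(r-1)(g-1)-rd$.

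Now let $d=1$. By Lemma \ref{example} and the irreducibility of $\cH^*$, for general $E\in Z_1$ the bundle $F^*E$ is an extension of a line bundle of degree $-1$ by a stable bundle of degree $1$. Its Harder--Narasimhan polygon has a single interior vertex, at $(r-1,1)$, and no other lattice point of positive height lies on or below it. By semicontinuity of the polygon, $J(r)$ coincides with $Z_1$ in a neighborhood of $E$. Thus $Z_1$ is an irreducible component of $J(r)$, and by duality so is $Z_1^\vee$. They are distinct, because the general polygon on $Z_1^\vee$ has its vertex at $(1,1)$.

Finally, an unstable bundle of rank $3$ and degree $0$ has either a line quotient of negative degree or a line sub-bundle of positive degree. Hence $J(3)=Z_1\cup Z_1^\vee$, which completes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{eh}
D.~Eisenbud and J.~Harris, \emph{Divisors on general curves and cuspidal rational curves}, Invent. Math. \textbf{74} (1983), 371--418.

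\bibitem{fl}
W.~Fulton and R.~Lazarsfeld, \emph{On the connectedness of degeneracy loci and special divisors}, Acta Math. \textbf{146} (1981), 271--283.

\bibitem{sga}
A.~Grothendieck, \emph{Rev\^etements \'etales et groupe fondamental (SGA 1)}, Lecture Notes in Mathematics, no. 224, Springer-Verlag, 1971.

\bibitem{ho}
N.~Hoffmann, \emph{Moduli stacks of vector bundles on curves and the King--Schofield rationality proof}, \mbox{arXiv:math/0511660}.

\bibitem{hl}
D.~Huybrechts and M.~Lehn, \emph{The geometry of moduli spaces of sheaves}, second ed., Cambridge University Press, 2010.

\bibitem{jp1}
K.~Joshi and C.~Pauly, \emph{Hitchin--Mochizuki morphism, opers and Frobenius-destabilized vector bundles over curves}, Adv. Math. \textbf{274} (2015), 39--75.

\bibitem{jp2}
\bysame, \emph{Opers of higher types, Quot-schemes and Frobenius instability loci}, \'Epijournal G\'eom. Alg\'ebrique \textbf{4} (2020).

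\bibitem{jrxy}
K.~Joshi, S.~Ramanan, E.~Z. Xia, and J.-K. Yu, \emph{On vector bundles destabilized by Frobenius pull-back}, Compos. Math. \textbf{142} (2006), 616--630, \mbox{arXiv:math/0208096}.

\bibitem{lp}
H.~Lange and C.~Pauly, \emph{On Frobenius-destabilized rank-2 vector bundles over curves}, Comment. Math. Helv. \textbf{83} (2008), 179--209.

\bibitem{li}
L.~Li, \emph{Frobenius stratification of moduli spaces of vector bundles in positive characteristic. II}, \mbox{arXiv:1803.03990}.

\bibitem{lz}
L.~Li and H.~Zhang, \emph{Hecke curves in Frobenius strata of moduli space of rank 2 vector bundles}, \mbox{arXiv:2602.09879}.

\bibitem{mo}
S.~Mochizuki, \emph{Foundations of $p$-adic Teichm\"uller theory}, American Mathematical Society, 1999.

\bibitem{mu}
S.~Mukai, \emph{Duality between $D(X)$ and $D(\hat X)$ with its application to Picard sheaves}, Nagoya Math. J. \textbf{81} (1981), 153--175.

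\bibitem{pa}
G.~Pareschi, \emph{Syzygies of abelian varieties}, J. Amer. Math. Soc. \textbf{13} (2000), 651--664.

\bibitem{pr}
M.~Popa and M.~Roth, \emph{Stable maps and Quot schemes}, Invent. Math. \textbf{152} (2003), 625--663.

\bibitem{rt}
B.~Russo and M.~Teixidor i Bigas, \emph{On a conjecture of Lange}, J. Algebraic Geom. \textbf{8} (1999), 483--496.

\bibitem{wa}
Y.~Wakabayashi, \emph{An explicit formula for the generic number of dormant indigenous bundles}, Publ. Res. Inst. Math. Sci. \textbf{50} (2014), 383--409.

\end{thebibliography}
\end{document}
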